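\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\def\mc{\mathcal}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\br{\bar\rho}
\allowdisplaybreaks

\title{The Segregated $\Lambda$-coalescent with partial impact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Freeman's Segregated $\Lambda$-coalescent, an event merges every block in the region where it occurs. We allow each event to capture a random fraction of these blocks, called its impact. We obtain a necessary and sufficient condition for the resulting process to come down from infinity, bound the speed at which it does so from both sides, and classify its phases. The rates are arbitrary, and the impacts may equal one or approach it arbitrarily fast. We assume only that the mean impact decays at most exponentially with the level, and we show that no faster decay can be allowed.

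The condition is variational. It reduces to Freeman's growth condition when all impacts are one and to a series test when they are bounded away from one, and it gives new thresholds in between. There are six phases. The sixth is already present in the original model, whose published classification we correct.
\end{abstract}

\section{Introduction}

A coalescent describes how the ancestral lines of a population merge as they are traced into the past. In the $\Lambda$-coalescent of \cite{DK1999}, \cite{P1999} and \cite{S1999}, mergers are driven by a Poisson process of events. Each event has an \emph{impact} $u$, each block takes part in it with probability $u$, and the blocks that take part become one. The process comes down from infinity if infinitely many blocks are reduced to finitely many in an arbitrarily short time. \cite{S2000a} characterized this property by the convergence of a series.

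\cite{F2015} introduced a version of this mechanism in a spatial continuum, the Segregated $\Lambda$-coalescent. Space is divided into nested regions, and regions of level $n$ see events at rate $r_n$. His main theorem sorts the sequences $(r_n)$ into phases. In particular, the process comes down from infinity precisely when the averages of $(r_n)$ are unbounded, a condition quite unlike a series test.

All events in Freeman's model have impact one. A region that has been hit is then a single block for ever, and the question of coming down from infinity becomes one of percolation on a tree. This reduction is lost once the impacts are allowed to vary, as they do in the $\Lambda$-coalescent. An event then only thins its region, and the time at which it occurs matters as well as the place.

In this article we extend the classification to variable impacts. The model and results are in Sections \ref{modelsec} and \ref{ressec}. Earlier work is discussed in Sections \ref{compsec} and \ref{connsec}, and Section \ref{outline} outlines the proofs, which occupy Sections \ref{existsec}--\ref{smallsec}.

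\begin{notation*}
We write $|\cdot|$ for the size of a set, the length of a word and the total mass of a measure. Sequences are indexed from $0$ unless stated otherwise, and $0\cdot\infty=0$.
\end{notation*}

\subsection{The model}\label{modelsec}

Fix an integer $\mc S\ge2$ and put $L=\log\mc S$. Let $W_n=\{1,\dots,\mc S\}^n$ and $W_*=\bigcup_{n\ge0}W_n$. The block structure on a segregated space depends only on its tree of regions, so we work on the space of addresses $K=\{1,\dots,\mc S\}^{\N}$, with its uniform measure $\lambda$. The \emph{complex} $K_w$, of \emph{level} $|w|$, is the set of points that begin with the word $w$. We write $x|n$ for the first $n$ letters of $x$.

The parameters are measures $(\nu_n)$ on $(0,1]$ such that
\[
\rho_n=\int u\,\nu_n(du)<\infty .
\]
We put $\br_n=\rho_0+\dots+\rho_n$, $r_n=\nu_n(\{1\})$ and $R_n=r_0+\dots+r_n$. Particles labelled by $\N$ start, as singleton blocks, from any dense sequence of distinct points $x_1,x_2,\ldots$ of $K$.

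\medskip\noindent\textbf{Heuristic definition:} Each complex $K_w$ sees events of impact $u$ at rate $\nu_{|w|}(du)$. At such an event, each block in $K_w$ takes part independently with probability $u$. The blocks that take part merge, and jump to a parent point chosen uniformly from $K_w$.
\medskip

A particle jumps at rate $\sum\rho_n$, which may be infinite, and a formal construction is given in Section \ref{existsec}. We call an event \emph{full} if $u=1$ and \emph{partial} otherwise. When $\nu_n=r_n\delta_1$ we recover the partition generated by Freeman's model, restricted to the points $x_i$.

Let $N_t$ be the number of blocks at time $t$ and let
\[
\tau=\inf\{t>0:N_t<\infty\}.
\]
The model \emph{comes down from infinity} if $\tau=0$ almost surely. Several of our results assume that the mean impact is not superexponentially small: for some $\kappa<\infty$,
\begin{equation}\tag{M}\label{M}
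\sum_{k=0}^n|\nu_k|\le e^{\kappa(n+1)}\,\br_n\qquad\text{for all }n .
\end{equation}
This does not restrict the growth of the rates. It holds if $\nu_n=c_n\nu$ for any probability measure $\nu$ and any $c_n\ge0$, and so for every case of Freeman's model. It also holds if $\nu_n$ is carried by $[e^{-\kappa(n+1)},1]$, or if $|\nu_n|$ is finite and grows at most exponentially.

\subsection{Phase transitions}\label{ressec}

Define the \emph{strength} of an event of impact $u$ to be $a(u)=-\log(1-u)\in(0,\infty]$. A \emph{weight} is a positive, non-increasing, summable sequence $\beta=(\beta_k)$. Set
\[
\Phi_n(\beta)=\sum_{k=0}^n\int\min\big\{\beta_k,\ \beta_n\,a(u)\big\}\,\nu_k(du).
\]
Our criterion is the following:
\begin{equation}\tag{C}\label{C}
\text{there is a weight $\beta$ such that }\lim_{n\to\infty}\Phi_n(\beta)=\infty .
\end{equation}
Let $\mc D_t$ be the set of points that lie in no complex which has seen a full event by time $t$, and let $\pi=\inf\{t:\mc D_t=\emptyset\}$.

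\begin{theorem}\label{cdithm}
If \eqref{M} holds, then the model comes down from infinity if and only if \eqref{C} holds. If \eqref{C} fails then, whether or not \eqref{M} holds, $\tau\ge\pi>0$ almost surely. If moreover every $\nu_n$ is finite, then $\tau=\pi$ almost surely.
\end{theorem}

So, under \eqref{M}, partial events either bring the process down at once or have no effect at all on the time at which it comes down.

A particle is \emph{affected} once its block has taken part in an event, and is \emph{dust} until then. Let $A_t$ be the set of blocks at time $t$ that contain an affected particle. The mass of the dust is
\[
\Delta_t=\int_K\prod(1-u)\ \lambda(dx),
\]
where the product is over the events up to time $t$ in complexes containing $x$. When all events are full, $\Delta_t=\lambda(\mc D_t)$. We use Freeman's phases, but divide his critical phase in two. Suppose first that $\P[\tau>t]>0$ for all $t$. The model is
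\begin{itemize}
\item \textbf{lower subcritical} if a.s.\ $\Delta_t>0$ and $|A_t|<\infty$ for all $t\in(0,\tau)$;
\item \textbf{upper subcritical} if a.s.\ $\Delta_t>0$ and $|A_t|=\infty$ for all $t\in(0,\tau)$;
\item \textbf{semicritical} if a.s.\ $\Delta_t=0$ and $|A_t|=\infty$ for all $t\in(0,\tau)$.
\end{itemize}
Suppose next that the essential supremum $t_0$ of $\tau$ lies in $(0,\infty)$, and that a.s.\ $\Delta_t=0$ and $|A_t|=\infty$ for all $t\in(0,\tau)$. The model is
\begin{itemize}
\item \textbf{lower critical} if $\P[\tau=t_0]>0$;
\item \textbf{upper critical} if $\P[\tau=t_0]=0$.
\end{itemize}
Finally, it is \textbf{supercritical} if $\tau=0$ almost surely. Let $\ell=\limsup_nR_n/n$.

\begin{theorem}\label{phasethm}
Assume \eqref{M}. The model is supercritical if and only if \eqref{C} holds. If \eqref{C} fails then $\ell<\infty$, and the model is
\begin{itemize}
\item lower subcritical if and only if $\sum\mc S^n|\nu_n|<\infty$;
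\item upper subcritical if and only if $\sum\mc S^n|\nu_n|=\infty$ and $\sum\rho_n<\infty$;
\item semicritical if and only if $\sum\rho_n=\infty$ and $\ell=0$;
\item lower critical if and only if $\ell>0$ and $\sum\mc S^{R_n/\ell-n}<\infty$;
\item upper critical if and only if $\ell>0$ and $\sum\mc S^{R_n/\ell-n}=\infty$.
\end{itemize}
In both critical phases $t_0=(\log\mc S)/\ell$. Condition \eqref{C} fails whenever $\sum\rho_n<\infty$.
\end{theorem}

The functionals $\Phi_n$ also control the speed of descent. Let
\[
T_n=\inf\Big\{\sum_k\beta_k:\ \beta\text{ is a weight and }\Phi_m(\beta)\ge1\text{ for all }m\ge n\Big\}\in(0,\infty].
\]
Since $\Phi_m$ is homogeneous of degree one, \eqref{C} implies that $T_n\downarrow0$. Up to constants, $T_n$ is the time at which $\log N_t$ falls to order $n$.

\begin{theorem}\label{speedthm}
Assume \eqref{M} and \eqref{C}. There is $c=c(\mc S,\kappa)>0$, and for each $\delta>0$ there is $C=C(\mc S,\kappa,\delta)<\infty$, such that for all large $n$,
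\[
\P\big[\log N_{T_n/C}\ge cn\big]\ge1-\delta
\qquad\text{and}\qquad
\P\big[\log N_{CT_n}\le n/c\big]\ge1-\delta .
\]
\end{theorem}

Condition \eqref{C} can often be made explicit.

\begin{cor}\label{excor}
\begin{enumerate}
\item If $\nu_n=r_n\delta_1$, then the model comes down from infinity if and only if $\ell=\infty$. In this model $T_n=\min_{k\le n}(k+1)/R_k$.
\item Suppose that \eqref{M} holds and that $\int a\,d\nu_n\le C\rho_n$ for some $C$ and all $n$. Then the model comes down from infinity if and only if $\sum(1+\br_n)^{-1}<\infty$.
\item Suppose that $\nu_0=0$ and that, for $n\ge1$, events of level $n$ have impact $1-e^{-n}$ and rate $c_n>0$, with $(c_n)$ non-decreasing. Then the model comes down from infinity if and only if $\sum_{n\ge2}(c_n\,n\log n)^{-1}<\infty$.
\end{enumerate}
\end{cor}

For non-decreasing positive rates $c_n$, the three criteria read as follows.
\[
\begin{array}{c|c|c}
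u=1&u=1-e^{-n}&u\text{ constant in }(0,1)\\\hline
\rule{0pt}{3.6ex}\ c_n\to\infty\ &\ \displaystyle\sum\frac1{c_n\,n\log n}<\infty\ &\displaystyle\sum\frac1{c_n\,n}<\infty
\end{array}
\]
One would like to remove \eqref{M} from Theorem \ref{cdithm}. This is impossible, and the exponential in \eqref{M} cannot be replaced by anything of faster growth.

\begin{theorem}\label{sharpthm}
Let $1\le\omega_n\uparrow\infty$. There is a model with $\nu_0=0$, in which events of level $n\ge1$ have impact $e^{-n\omega_n}$, such that \eqref{C} holds and $\tau>0$ almost surely.
\end{theorem}

We do not obtain a necessary and sufficient condition when \eqref{M} fails.

\subsection{Comparison to the Segregated $\Lambda$-coalescent}\label{compsec}

Theorem \ref{phasethm} extends Theorem 3 of \cite{F2015}, to which the first assertion of Corollary \ref{excor}(1) is due. (We use the numbering of arXiv:1109.4363.) It also corrects that theorem, which places every $(r_n)$ with $0<\ell<\infty$ in what we call the upper critical phase. Take
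\[
r_n=1-(n+1)^{-1/2}.
\]
Then $\ell=1$ and $R_n=n-2\sqrt n+O(1)$, so the model is lower critical. With positive probability $\tau=t_0$ and $\mc D_\tau\neq\emptyset$, contrary to Theorem 3 and Corollary 4 there. The discrepancy arises at the end of the proof of Lemma 3.9 there, where the infimum of a sequence of means is used in place of its supremum. Also, the formula displayed there for $t_0$ is the reciprocal of the correct one, which is the one used in the proof. These corrections need only the classical survival criterion for branching processes in varying environments; see \cite{A1975}, \cite{J1976} and \cite{L1992}. The main work in the present article concerns partial events.

Our results show that the critical phases require impacts equal to one. With constant rates, Freeman's model comes down from infinity by a deterministic time. With the same rates and any constant impact $u<1$, there is no dust and there are infinitely many blocks for ever, as in the Bolthausen--Sznitman coalescent. Freeman noted that this behaviour is absent from his model.

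\subsection{Connections to other coalescents}\label{connsec}

The series in Corollary \ref{excor}(2) is the analogue of that of \cite{S2000a}. For coalescents with simultaneous mergers, \cite{S2000b} showed that the corresponding series test can fail because of events in which almost every block takes part. A similar effect is behind Corollary \ref{excor}(3). For the $\Lambda$-coalescent, \cite{BBL2010} found the exact asymptotics of $N_t$. Theorem \ref{speedthm} is much coarser than their result.

\cite{LS2006} and \cite{ABL2012} study coming down from infinity for coalescents on graphs, where blocks migrate independently and merge at a common site. \cite{EMS2013} treat particles in a continuum that merge on meeting. Our mechanism is instead that of the dual of the spatial $\Lambda$-Fleming--Viot process of \cite{BEV2010}, with complexes in place of balls. \cite{VW2015} showed that this dual does not come down from infinity on the torus, when lineages jump at finite rate and impacts are less than one. \cite{EK2019} constructed the process under weaker conditions. Resampling in nested regions, together with a separate migration mechanism, appears in the hierarchical Cannings process of \cite{GHKK2014}. A continuum version and its genealogy are studied by \cite{GH2026a,GH2026b}. We know of no earlier criterion that covers both full and partial impacts at arbitrary rates.

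\subsection{Outline of the proofs}\label{outline}

Suppose that a region holds about $e^n$ blocks. Roughly speaking, only events of level $O(n)$ matter, and an event of strength $a$ lowers the logarithm of the number of blocks in its complex by $a$. The population can outlast an event of level $k$ in two ways. It can absorb the loss, at a cost $a$ in its logarithmic size. Or it can survive in some other complex, at a cost in the entropy of the tree at level $k$. The terms $\beta_na$ and $\beta_k$ in $\Phi_n$ are the prices of these two options.

If \eqref{C} fails, a separating hyperplane argument gives a \emph{schedule}. This says how long to spend at each scale and which events to avoid (Section \ref{schedsec}). Survival along a schedule is a percolation problem, which we treat by the second moment method, as in \cite{L1992} (Section \ref{lowersec}).

For the converse, suppose that many blocks remain at time $t$. We trace them back through ever smaller and more crowded complexes, and find a point of $K$ and a sequence of times along which the total strength of events is small. If \eqref{C} holds, this contradicts a large deviation bound that is uniform over all points and all such sequences (Section \ref{uppersec}).

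\section{Existence of the model}\label{existsec}

We use a lookdown construction, in the spirit of \cite{DK1999}. The events are the points $e=(t,w,u,y,(U_i)_{i\in\N})$ of a Poisson process. For each $w\in W_*$, the pairs $(t,u)$ have intensity $dt\,\nu_{|w|}(du)$ on $(0,\infty)\times(0,1]$. The \emph{marks} $y,U_1,U_2,\ldots$ are independent, with $y$ uniform on $K_w$ and each $U_i$ uniform on $[0,1]$. We write $t_e$ and $a_e$ for the time and strength of $e$. The times are almost surely distinct.

For each $i$ we define a path $Y_i$ started from $x_i$. It \emph{takes part} in $e$ if $Y_i(t-)\in K_w$ and $U_i\le u$, and it then jumps to $y$. Only events of level less than $n$ with $U_i\le u$ can change the first $n$ letters of $Y_i$. These occur at finite rate, and whether $Y_i$ takes part in them depends only on those letters. This defines $Y_i|n$ consistently in $n$, and so defines a c\`adl\`ag path $Y_i$.

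Let $\zeta_1=\infty$. Inductively, let $\zeta_i$ be the infimum of the times $t$ at which $Y_i$ takes part in the same event as some $Y_l$ with $l<i$ and $\zeta_l>t$. If $\zeta_i<\infty$ then a single $l$ realizes this infimum, and we take the least such $l$. By right continuity $Y_l(\zeta_i)=Y_i(\zeta_i)$, so in particular $\zeta_i>0$. At time $\zeta_i$ the block of $i$ joins that of $l$. Thus the blocks at time $t$ correspond to their \emph{leaders} $\{i:\zeta_i>t\}$. A block follows the path of its leader, and takes part in an event when the particle that led it just beforehand does.

Since $y$ has no atoms, almost surely the blocks that take part in an event form exactly one block at that time. A block can leave a complex of level $n$ only by taking part in an event of lower level. The first $m$ particles evolve autonomously, and their number of blocks increases to $N_t$ as $m\to\infty$.

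An event in $K_w$ is \emph{above} $v\in W_*\cup K$ if $w$ is a prefix of $v$, possibly equal to $v$. Let $H_v(s,s']$ be the total strength of the events above $v$ during $(s,s']$. We have
\begin{equation}\label{ua}
u\le\min\{1,a(u)\}\le2u,\qquad \E\, e^{-H_w(s,s']}=e^{-(s'-s)\br_n}\quad(w\in W_n).
\end{equation}
In particular, for $w\in W_*$ the sum $H_w(s,s']$ is finite unless it includes a full event.

Let $\mc G$ be generated by the events without their marks. Let $(\mc F_s)$ be the right continuous filtration generated by $\mc G$ and the marks up to time $s$.

\begin{lemma}\label{meanlemma}
Fix $m$, and let $N_w(s)$ count the blocks of the first $m$ particles that lie in $K_w$ at time $s$. For $s<s'$,
\[
\E[N_w(s')\mid\mc F_s]\le e^{-H_w(s,s']}N_w(s)+\sum_ee^{-H_w(t_e,s']},
\]
where the sum is over the events above $w$ during $(s,s']$.
\end{lemma}
\begin{proof}
Let $i$ be a leader in $K_w$ at time $s'$. Suppose that $Y_i$ took part in no event of level at most $|w|$ during $(s,s']$. Then $i$ was a leader in $K_w$ at time $s$, and $U_i>u$ at every event above $w$ in $(s,s']$. This gives the first term.

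Otherwise, let $e$ be the last such event in which $Y_i$ took part. Then $e$ is above $w$, and $i$ is the only participant in $e$ with $\zeta_i>t_e$, so it is determined by $\mc F_{t_e}$. Also $U_i>u$ at every event above $w$ in $(t_e,s']$. This gives the second term.
\end{proof}

\begin{lemma}\label{restlemma}
Fix $n$ and $s<s'$. For each $w\in W_n$ choose, $\mc F_s$-measurably, at most one block lying in $K_w$ at time $s$. Say that it \emph{rests} if it takes part in no event of level at most $n$ during $(s,s']$. Given $\mc F_s$, the chosen blocks rest independently, with probabilities $e^{-H_w(s,s']}$.
\end{lemma}
\begin{proof}
Here a block is followed through any mergers that it undergoes. It cannot rest if $H_w(s,s']=\infty$. Let $V$ be any set of words $w$ that have a chosen block and satisfy $H_w(s,s']<\infty$. Let $Z_r=\exp\sum_{w\in V}H_w(s,r]$ if all their blocks rest during $(s,r]$, and let $Z_r=0$ otherwise.

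While $Z>0$ these blocks remain in their own complexes, and so have distinct leaders. Hence, at an event of impact $u$ that is above exactly $d\ge1$ members of $V$, the process $Z$ is multiplied by $(1-u)^{-d}$ with conditional probability $(1-u)^d$, and by zero otherwise. Given $\mc G$, the process $Z-1$ is the sum of these centred jumps, and its total variation is bounded. Therefore $\E[Z_{s'}\mid\mc F_s]=1$. As $V$ was arbitrary, the result follows.
\end{proof}

\section{Proof of the phase transitions}

\subsection{Percolation and full events}

We begin with two standard facts about percolation on trees. For $\eta>0$ put $C_\eta=(1-e^{-\eta})^{-1}$.

\begin{lemma}\label{secondmoment}
Let the words of length $k\in(n,n']$ be open independently with probabilities $p_k$, and suppose that $z_k:=\prod_{n<l\le k}\mc Sp_l\ge e^{\eta(k-n)}$ for these $k$. Give mass $1/z_{n'}$ to each $x\in W_{n'}$ whose prefixes of length greater than $n$ are all open. Let $Z_w$ be the mass of the words with prefix $w$. Then the $Z_v$, $v\in W_n$, are independent with mean one, and for $n\le k\le n'$,
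\[
\E\sum_{w\in W_k:\ w|n=v}Z_w^2\le C_\eta e^{-\eta(k-n)} .
\]
\end{lemma}
\begin{proof}
Only the last assertion needs proof. Let $P_l=\prod_{n<i\le l}p_i$. At most $\mc S^{l-n}\mc S^{2(n'-l)}$ pairs in $W_{n'}$ begin with $v$ and have a longest common prefix of length $l$. Both members of such a pair carry mass with probability $P_{n'}^2/P_l$. So these pairs contribute at most $1/z_l$, where $z_n=1$. Now sum over $l\ge k$.
\end{proof}

Following Freeman, let $B^t_n$ be the number of $w\in W_n$ with no full event above them by time $t$. Its mean is $m^t_n=\mc S^ne^{-tR_n}$. By compactness, $\mc D_t\ne\emptyset$ if and only if $B_n^t\ge1$ for all $n$.

Suppose that $t\ell<L-4\eta$. Then $(L-4\eta)n-tR_n\to\infty$, so infinitely many $n$ satisfy
\begin{equation}\label{regular}
t(R_k-R_n)\le(L-4\eta)(k-n)\qquad\text{for all }k\ge n .
\end{equation}

\begin{lemma}\label{fulllemma}
\begin{enumerate}
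\item $\P[\mc D_t\ne\emptyset]>0$ if and only if $\sum_n1/m_n^t<\infty$.
\item If $t\ell<L$ then $\lim_nB^t_n/m^t_n>0$ almost surely on $\{\mc D_t\neq\emptyset\}$.
\item The essential supremum of $\pi$ is $L/\ell$. If $\ell<\infty$ then $\pi>0$ almost surely. If $0<\ell<\infty$ then $\P[\pi=L/\ell]=\P[\mc D_{L/\ell}\ne\emptyset]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $n$. For $k\le n$, let $y_k$ be the probability that a given word of length $k$ begins a path to level $n$ with no full event on it by time $t$. Then $y_n=e^{-tr_n}$ and $y_k=e^{-tr_k}(1-(1-y_{k+1})^{\mc S})$. The function
\[
\varphi(y)=\frac1{1-(1-y)^{\mc S}}-\frac1{\mc Sy}
\]
extends to a positive continuous function on $[0,1]$. Iterating the recursion gives
\[
\frac1{\P[B_n^t\ge1]}=\frac1{m^t_n}+\sum_{k<n}\frac{\varphi(y_{k+1})}{m_k^t},
\]
and (1) follows.

(2) The limit exists by martingale convergence. Choose $\eta>0$ with $t\ell<L-4\eta$, and let $n$ satisfy \eqref{regular}. By Lemma \ref{secondmoment}, the corresponding martingale started from one word of length $n$ has second moment at most $C_\eta$. Its limit is therefore positive with probability at least $1/C_\eta$. This holds for infinitely many $n$, so L\'evy's zero-one law gives (2).

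(3) The series in (1) converges for $t<L/\ell$ and diverges for $t>L/\ell$, which gives the first claim. We have $\pi>0$ if and only if, along some infinite path, the times of the first full events have positive lower limit. This is a tail event, which gives the second claim. Finally, for fixed $t$, almost surely $\mc D_t=\bigcap_{s<t}\mc D_s$. By compactness, $\P[\pi\ge t]=\P[\mc D_t\ne\emptyset]$.
\end{proof}

\subsection{Weights and schedules}\label{schedsec}

We group the levels into \emph{bands} $I_0=\{0,1\}$ and $I_i=(2^{i-1},2^i]\cap\N$ for $i\ge1$. Let $\mu_i$ be the image of $\sum_{k\in I_i}\nu_k$ under $a$. It is a measure on $(0,\infty]$ that integrates $\min\{1,a\}$. For a positive sequence $\gamma$, put
\[
\|\gamma\|=\sum_i2^i\gamma_i,\qquad F_j(\gamma)=\sum_{i\le j}\int\min\{\gamma_i,\gamma_ja\}\,\mu_i(da).
\]

\begin{lemma}\label{dyadic}
\begin{enumerate}
\item For each weight $\beta$ there is a positive non-increasing $\gamma$ with $\|\gamma\|\le4\sum\beta_k$ and $F_j(\gamma)\ge\Phi_{2^j}(\beta)$ for all $j$.
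\item If $\|\gamma\|<\infty$ then there is a weight $\beta$ with $\sum\beta_k=2\|\gamma\|$ and $\Phi_n(\beta)\ge F_j(\gamma)$ whenever $2^j\le n<2^{j+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $\gamma_0=\beta_0$ and $\gamma_i=\beta_{2^{i-1}}$. For (2), take $\beta_k=\sum_{i:2^{i+1}>k}\gamma_i$.
\end{proof}

We use a superscript $\circ$ for quantities computed after the atoms of the $\nu_n$ at $1$ have been removed.

\begin{lemma}\label{Cfails}
If \eqref{C} fails, then $\ell<\infty$ and $T^\circ_n=\infty$ for all $n$.
\end{lemma}
\begin{proof}
If $\ell=\infty$, choose $n_p\uparrow\infty$ with $n_p\geq1$ and $R_{n_p}\ge4^pn_p$. Put $\beta_k=\sum_p2^{-p}n_p^{-1}\1\{k\le n_p\}$. This is a weight and $\Phi_n(\beta)\ge\sum_{k\le n}\beta_kr_k\to\infty$, so \eqref{C} holds.

If $T_n^\circ<\infty$, then there is $\gamma$ with $\|\gamma\|<\infty$ and $F^\circ_j(\gamma)\ge1$ for large $j$. Since $\gamma_j\to0$, each fixed term of the sum $F_j^\circ(\gamma)$ tends to zero as $j\to\infty$. Choose $1\le b_i\uparrow\infty$ such that $\gamma_i'=b_i\gamma_i$ has $\|\gamma'\|<\infty$. Then $\liminf_jF_j^\circ(\gamma')\ge b_i$ for every $i$, and \eqref{C} holds by Lemma \ref{dyadic}.
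\end{proof}

Duality applied to $F_j$ would control only the mean loss at each scale. To pass through an unbounded number of scales we must also control the sum of the variances. This corresponds to adding to $F_j$ the term
\[
Q_j(\gamma)=\sum_{i\le j}Q_{ij},\qquad Q_{ij}=\gamma_i\int\min\{1,2^{i-j}a\}^2\,\mu_i^\circ(da).
\]
The next lemma shows that doing so changes the variational problem only by a constant factor.

\begin{lemma}\label{improve}
If $F_j(\gamma)+Q_j(\gamma)\ge2$ for all $j\ge j_0$, then $T_{2^{j_0}}\le36\|\gamma\|$.
\end{lemma}
\begin{proof}
We may assume that $\|\gamma\|<\infty$. For fixed $i$, the sequence $Q_{ij}$ decreases to zero and satisfies $Q_{i,j+1}\ge Q_{ij}/4$. Let $k_i$ be the least $j\ge i$ with $Q_{ij}\le4$. For $j\ge i$ put
\[
\psi_{ij}(a)=\min\{1,2^{\,i-\max(j,k_i)}a\}^2 .
\]
Then
\begin{equation}\label{psi1}
\gamma_i\int\psi_{ij}\,d\mu_i^\circ\ge\min\{1,Q_{ij}\}.
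\end{equation}
Indeed, the left side is $Q_{ij}$ if $j\ge k_i$, and otherwise it is $Q_{ik_i}\ge Q_{i,k_i-1}/4>1$. Define
\[
\gamma_j'=\gamma_j+\frac12\sum_{i\le j}\gamma_i^2\int\frac{\psi_{ij}(a)^2}{a}\,\mu_i^\circ(da).
\]
With $z_j=2^{i-j}a$, we have both $\psi_{ij}\le\psi_{ik_i}$ and $\psi_{ij}\le\min\{1,z_j\}^2$. Hence
\[
\sum_{j\ge i}\frac{2^j\psi_{ij}^2}{a}\le2^i\psi_{ik_i}\sum_j\min\{z_j,1/z_j\}\le4\cdot2^i\psi_{ik_i},
\]
and so $\|\gamma'\|\le\|\gamma\|+2\sum_i2^i\gamma_iQ_{ik_i}\le9\|\gamma\|$.

By the arithmetic-geometric mean inequality, and because $\psi_{ij}\le1$,
\[
\min\{\gamma_i,\gamma_j'a\}\ge\gamma_i\psi_{ij}-\frac{\gamma_i^2\psi_{ij}^2}{4\gamma_j'a}.
\]
We integrate against $\mu_i^\circ$, sum over $i\le j$ and use \eqref{psi1}, obtaining $F_j(\gamma')\ge\min\{1,Q_j(\gamma)\}-\frac12$. Also $F_j(\gamma')\ge F_j(\gamma)$. For each $j\ge j_0$, one of $F_j(\gamma)$ and $Q_j(\gamma)$ is at least one. Therefore $F_j(2\gamma')\ge1$ for all $j\ge j_0$, and Lemma \ref{dyadic} completes the proof.
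\end{proof}

\begin{defn}
A \emph{schedule} of duration $t$ ending at $j_0$ consists of an integer $J\ge j_0$, numbers $t_{j_0},\dots,t_J\ge0$ with sum $t$, and measurable functions $\chi_{ij}:(0,\infty]\to[0,1]$, for $i\le j$, with $\chi_{ij}(\infty)=1$. We put $t_j=0$ for other $j$. The schedule is \emph{$\eps$-good} if
\begin{align}
\sum_{j\ge i}t_j\int\chi_{ij}\,d\mu_i&\le\eps2^i\quad\text{for all }i,\label{ga}\\
t_j\sum_{i\le j}\int(1-\chi_{ij})\,a\,d\mu_i&\le\eps2^j\quad\text{for all }j,\label{gb}\\
\sum_j4^{-j}t_j\sum_{i\le j}\int(1-\chi_{ij})\,a^2\,d\mu_i&\le\eps.\label{gc}
\end{align}
\end{defn}

\begin{lemma}\label{schedule}
If $0<432\,t<\eps\,T_{2^{j_0}}$, then there is an $\eps$-good schedule of duration $t$ ending at $j_0$.
\end{lemma}
\begin{proof}
For a schedule, and for $0\le i\le J$, define the cost $d_i$ by
\[
2^id_i=\sum_{j\ge i}t_j\int\chi_{ij}\,d\mu_i
+t_i\sum_{l\le i}\int(1-\chi_{li})\,a\,d\mu_l
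+\sum_{j\ge i}t_j\int\min\{1,2^{i-j}a\}^2\,d\mu_i^\circ .
\]
Suppose that some schedule has $d_i<\eps/2$ for all $i$. Redefine $\chi_{ij}(a)=1$ for $a>2^{j-i}$. This increases the first term above by at most the third, and does not increase the second. So \eqref{ga} and \eqref{gb} hold. The left side of \eqref{gc} is at most $\sum_i4^{-i}2^id_i\le\eps$, so the new schedule is $\eps$-good.

Suppose instead that there is no such schedule, and fix $J\ge j_0$. The costs are linear in $(t_j,t_j\chi_{ij})$. So the finite cost vectors form a convex set, which is non-empty (take $\chi_{ij}=\1\{a>1\}$) and misses $(-\infty,\eps/2)^{J+1}$. By the separating hyperplane theorem, there is a probability vector $(\alpha_i)_{i\le J}$ with $\sum\alpha_id_i\ge\eps/2$ on this set. Put $\alpha_i=0$ for $i>J$ and $\gamma_i=2^{-i}\alpha_i+4^{-i}$, so that $\|\gamma\|=3$.

For $j_0\le j\le J$, consider the schedule with $t_j=t$ and $\chi_{ij}=\1\{\gamma_ja>\gamma_i\}$. Its costs are finite, and $\sum_i2^i\gamma_id_i=t(F_j(\gamma)+Q_j(\gamma))$. Hence
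\begin{equation}\label{sep}
F_j(\gamma)+Q_j(\gamma)\ge\frac\eps{2t}.
\end{equation}
Let $J\to\infty$ along a subsequence on which each $\gamma_i$ converges. The left side of \eqref{sep} is a continuous function of the finitely many positive numbers $\gamma_0,\dots,\gamma_j$. So the limit is a positive sequence with $\|\gamma\|\le3$ that satisfies \eqref{sep} for all $j\ge j_0$. Lemma \ref{improve}, applied to $4t\gamma/\eps$, gives $T_{2^{j_0}}\le432\,t/\eps$, a contradiction.
\end{proof}

\subsection{Survival along a schedule}\label{lowersec}

Given a schedule, put $s_j=t_j+\dots+t_J$, so that $0=s_{J+1}\le\dots\le s_{j_0}=t$. We call $(s_{j+1},s_j]$ \emph{stage $j$}. An event of strength $a$ that occurs during stage $j$, in a band $i\le j$, is \emph{flagged} with probability $\chi_{ij}(a)$, independently of everything else. We include the flags in $\mc G$. The flagged and unflagged events form independent Poisson processes.

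Let $\phi_k$ be the mean number of flagged events in a given complex of level $k$. If \eqref{ga} holds and $4\eps(n+1)\le\eta$, then
\begin{equation}\label{phibound}
\sum_{l\le k}\phi_l\le4\eps k\quad(k\ge1),\qquad\text{and so}\qquad\sum_{n<l\le k}\phi_l\le\eta(k-n)\quad(k\ge n).
\end{equation}

\begin{lemma}\label{lower}
Let $0<\eps\le\eta/4$ and $2^{j_0}\ge2n\ge2$. Suppose that a schedule of duration $t$ ending at $j_0$ satisfies \eqref{gb}, \eqref{gc} and
\begin{equation}\label{margin}
\sum_{n<l\le k}\phi_l\le(L-3\eta)(k-n)\qquad\text{for all }k\ge n.
\end{equation}
Let $B$ be the number of words in $W_n$ with no flagged event above them. Then
\[
\P\Big[N_t<\frac{\eps}{16C_\eta}e^{\eta(2^{j_0}-n)}\Big]\le\E\min\Big\{1,\frac{4C_\eta}{B}\Big\}+\Big(1+\frac{64}{\eta^2}\Big)\eps .
\]
\end{lemma}
\begin{proof}
For $j_0\le j\le J$ and $w\in W_{2^j}$, choose the block with the least leader among those in $K_w$ at time $s_{j+1}$. Say that $w$ \emph{succeeds} if this block rests during stage $j$, in the sense of Lemma \ref{restlemma} at level $2^j$. If $K_w$ holds no block, we decide by an auxiliary coin with success probability $e^{-H_w(s_{j+1},s_j]}$.

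We apply Lemma \ref{restlemma} to the stages in chronological order. Given $\mc G$, the words succeed independently, with probabilities $e^{-H_w(s_{j+1},s_j]}$. After enlarging the probability space, we may therefore assume that $w$ succeeds precisely when $V_w\le e^{-H_w(s_{j+1},s_j]}$, where the $V_w$ are independent, uniform on $[0,1]$ and independent of $\mc G$.

Every complex is occupied at time zero. By downward induction on $j$, if $x\in W_{2^J}$ and $x|2^j$ succeeds for all $j_0\le j\le J$, then $K_{x|2^{j_0}}$ is occupied at time $t$. It remains to find many such $x$.

Call a word $w$ of length $k\in(n,2^J]$ \emph{open} if $K_w$ itself sees no flagged event and, in the case that $k=2^j$ with $j\ge j_0$, also $V_w\le\exp(-\eta2^{j-1})$. Since $2^{j_0}\ge2n$,
\[
\sum_{j\ge j_0:\ 2^j\le k}\eta2^{j-1}\le\eta k\,\1\{k\ge2n\}\le2\eta(k-n).
\]
Together with \eqref{margin}, this shows that Lemma \ref{secondmoment} applies with $n'=2^J$. We condition on the flagged events of level at most $n$, assume $B\ge1$, and keep only the mass lying below the $B$ words in the statement. By Chebyshev's inequality, the total mass is at least $B/2$, except with probability at most $4C_\eta/B$.

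Call $x\in W_{2^J}$ \emph{light} if, for each $j_0\le j\le J$, the unflagged events above $x|2^j$ during stage $j$ have total strength at most $\eta2^{j-1}$. By \eqref{gb}, this total has mean at most $\eta2^{j-2}$. By \eqref{gc} and Chebyshev's inequality, $x$ fails to be light with probability at most $16\eps/\eta^2$. Lightness is independent of the masses. So, except with probability at most $64\eps/\eta^2$, the words that are not light carry mass at most $B/4$. Finally, by Markov's inequality, except with probability at most $\eps$,
\[
\sum_{w\in W_{2^{j_0}}}Z_w^2\le\eps^{-1}C_\eta Be^{-\eta(2^{j_0}-n)}.
\]

Outside these three exceptional events, the light words carry mass at least $B/4$. By the Cauchy--Schwarz inequality, the light words of positive mass have at least $\eps e^{\eta(2^{j_0}-n)}/(16C_\eta)$ distinct prefixes of length $2^{j_0}$. Such a word $x$ has no flagged event above it. Hence $H_{x|2^j}(s_{j+1},s_j]\le\eta2^{j-1}$, and $x|2^j$ succeeds, for every $j$.
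\end{proof}

\subsection{Tracing blocks backwards}\label{uppersec}

In this section we assume \eqref{M}, fix $t>0$, and consider only the first $m$ particles. No constant will depend on $t$ or $m$. Let $q_j=2^{j+4}$ and $h_j=t/q_j$, and let $\T_j=\{0,h_j,2h_j,\dots,t\}$.

\begin{lemma}\label{thinning}
There is $b=b(\mc S,\kappa)\ge1$ such that, for each $j$, the following has probability at least $1-\exp(-2^j)$. For all $w\in W_{2^j}$ and all $s<s'$ in $\T_j$,
\begin{equation}\label{thin}
\log N_w(s')\ge b2^j\quad\Longrightarrow\quad H_w(s,s']\le\log N_w(s).
\end{equation}
\end{lemma}
\begin{proof}
Put $n=2^j$. By the Mecke formula, \eqref{ua} and \eqref{M}, the sum in Lemma \ref{meanlemma} has mean
\[
\sum_{k\le n}|\nu_k|\int_0^{s'-s}e^{-r\br_n}\,dr\le e^{\kappa(n+1)} .
\]
So the ratio $N_w(s')/(1+e^{-H_w(s,s']}N_w(s))$ has mean at most $1+e^{\kappa(n+1)}$. There are at most $\mc S^n(16n+1)^2$ triples $(w,s,s')$. If $b$ is large enough then, by Markov's inequality, all the ratios are at most $e^{(b-1)n}$ with probability at least $1-e^{-n}$. In that case $N_w(s')\ge e^{bn}$ implies $e^{-H_w(s,s']}N_w(s)\ge e^n-1\ge1$.
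\end{proof}

Let $H^i_x(s,s']$ be the total strength of the events in band $i$ above $x$ during $(s,s']$. It is zero if $s\ge s'$. Put $b'=2b+L$ and $C_1=3(b'+L)$.

\begin{lemma}\label{trace}
Suppose that \eqref{thin} holds for all $j\ge j_0$, and that there are at least $\exp((b+L)2^{j_0})$ blocks at time $t$. Then there are $x\in K$, $J\ge j_0$ and times $s_j\in\T_j$, with
\[
t=s_0=\dots=s_{j_0}\ge s_{j_0+1}\ge\dots\ge s_J>s_{J+1}=0,
\]
such that, whenever $s_{j+1}<s_j$,
\begin{equation}\label{traceeq}
\sum_{i\le j}H^i_x(s_{j+1}+h_i,\,s_i]\le C_12^j .
\end{equation}
\end{lemma}
\begin{proof}
For $j\ge j_0$ we construct $w_j\in W_{2^j}$ with $\log N_{w_j}(s_j)\ge b2^j$. The word $w_{j_0}$ exists by the pigeonhole principle. Given $w_j$ and $s_j$, let $s_{j+1}$ be the largest $s\in\T_j\cap(0,s_j]$ with $\log N_{w_j}(s)\ge b'2^j$. Let $w_{j+1}$ be an extension of $w_j$ to length $2^{j+1}$ that holds the most blocks at time $s_{j+1}$. It has the required property, because $b'-L=2b$. If there is no such $s$, put $J=j$ and $s_{J+1}=0$, and stop. This must happen, as there are only $m$ particles. Take $x\in K_{w_J}$.

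Call $j$ \emph{proper} if $s_{j+1}<s_j$. For proper $j$, we have $\log N_{w_j}<b'2^j$ at all times in $\T_j\cap(s_{j+1},s_j]$. So \eqref{thin} gives
\begin{equation}\label{tr1}
H_{w_j}(s_{j+1}+h_j,s_j]\le b'2^j.
\end{equation}
Let $l<J$ be proper and let $l'$ be the next proper index. Then $s_{l+1}=s_{l'}$, and $w_{l'}$ was obtained from $w_l$ by repeatedly taking a most populated extension at this time. Hence \eqref{thin} also gives
\begin{equation}\label{tr2}
H_{w_l}(s_{l+1},s_l]\le\log N_{w_l}(s_{l+1})\le\log N_{w_{l'}}(s_{l'})+L2^{l'}\le(b'+L)2^{l'}.
\end{equation}

An event of band $i$ counted in \eqref{traceeq} occurs during $(s_{l+1},s_l]$ for some proper $l$ with $i\le l\le j$, and so is above $w_l$. If $l=j$ then it is counted in \eqref{tr1}, since $h_i\ge h_j$. If $l<j$ then it is counted in \eqref{tr2}. The indices $l'$ that arise are distinct and at most $j$, so adding these bounds gives \eqref{traceeq}.
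\end{proof}

The point and times in Lemma \ref{trace} depend on the events, so we need a lower bound that holds for all of them at once. We obtain it by rounding, separately in each band, so that band $i$ has only $\exp(O(2^i))$ cases to consider.

Fix a positive sequence $\gamma$. For $\theta>0$, put $f_i(\theta)=\int\min\{\gamma_i,\theta a\}\,\mu_i(da)$. Call $p\in\{0,\dots,q_i\}$ \emph{admissible} if $f_i(\theta)\ge p/q_i$ for some $\theta>0$. The pointwise infimum of $\min\{\gamma_i,\theta a\}$ over all such $\theta$ has integral at least $p/q_i$, by dominated convergence. Multiplying it by a constant in $[0,1]$, we obtain $g_{i,p}\ge0$, with $g_{i,0}=0$, such that
\begin{equation}\label{gip}
\int g_{i,p}\,d\mu_i=\frac p{q_i},\qquad
g_{i,p}(a)\le\min\{\gamma_i,\theta a\}\ \text{ whenever }f_i(\theta)\ge\frac p{q_i}.
\end{equation}
An \emph{$i$-profile} is a function $p$ on $(0,t]$ with admissible values that is constant on each $(kh_i,(k+1)h_i]$, non-decreasing up to some point of $\T_i$, and zero afterwards. Put
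\[
\Sigma_i(x,p)=\sum_eg_{i,p(t_e)}(a_e),
\]
where the sum is over the events in band $i$ above $x$ during $(0,t]$.

\begin{lemma}\label{uniform}
For each $\eps>0$ there is $C_2=C_2(\mc S,\eps)$ such that, with probability at least $1-\eps$, for all $i$, all $x\in K$ and all $i$-profiles $p$,
\[
\Sigma_i(x,p)\ge\frac1{2q_i}\int_0^tp(r)\,dr-C_22^i\gamma_i .
\]
\end{lemma}
\begin{proof}
The mean of $\Sigma=\Sigma_i(x,p)$ is $q_i^{-1}\int p$. Its summands are at most $\gamma_i$, and $1-e^{-z}\ge z/2$ on $[0,1]$. So Campbell's formula gives $\E e^{-\Sigma/\gamma_i}\le e^{-\E\Sigma/(2\gamma_i)}$. The stated inequality therefore fails with probability at most $\exp(-C_22^i)$. Now $\Sigma$ depends on $x$ only through $x|2^i$, and there are at most $(q_i+1)\binom{2q_i}{q_i}\le8^{q_i}$ profiles. It suffices to choose $C_2$ with $\sum_i(8^{16}\mc Se^{-C_2})^{2^i}\le\eps$.
\end{proof}

\begin{lemma}\label{upper}
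If $n\ge1$ and $t>16(C_1+C_2)T_n$, then $\P[\log N_t>2(b+L)n]\le\eps+2e^{-n}$.
\end{lemma}
\begin{proof}
It is enough to prove the bound for the first $m$ particles. Choose $j_0$ with $n\le2^{j_0}<2n$. By Lemma \ref{dyadic}, there is a positive non-increasing $\gamma$ with
\begin{equation}\label{choice}
F_j(\gamma)\ge1\quad(j\ge j_0),\qquad(C_1+C_2)\|\gamma\|<t/4 .
\end{equation}
With probability at least $1-\eps-2e^{-n}$, the conclusion of Lemma \ref{uniform} holds and \eqref{thin} holds for all $j\ge j_0$. Suppose that this occurs and that there are more than $e^{2(b+L)n}$ blocks at time $t$. We will reach a contradiction.

Take $x$ and $(s_j)$ from Lemma \ref{trace}. For $r\in[0,t)$, let $j(r)$ be the index $j$ with $s_{j+1}\le r<s_j$. Then $j(r)\ge j_0$, the function $j(\cdot)$ is non-increasing, and for $i\le J$ we have $j(r)\ge i$ if and only if $r<s_i$. For $i\le J$, the function
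\[
P_i(r)=\big\lfloor q_i\min\{1,f_i(\gamma_{j(r)})\}\big\rfloor
\]
is non-decreasing and has admissible values. Define an $i$-profile $p_i$ by setting $p_i=P_i((k-1)h_i)$ on $(kh_i,(k+1)h_i]$ for $1\le k<s_i/h_i$, and $p_i=0$ elsewhere.

We first bound $\sum_i\Sigma_i(x,p_i)$ from above. Consider an event of band $i$ during one of these intervals, and let $j=j((k-1)h_i)$. Then $j\ge i$, and the event occurs during $(s_{j+1}+h_i,s_i]$. By \eqref{gip} it contributes at most $\gamma_ja_e$. Grouping the events according to $j$ and using \eqref{traceeq}, we obtain
\begin{equation}\label{above}
\sum_{i\le J}\Sigma_i(x,p_i)\le C_1\|\gamma\| .
\end{equation}

In the other direction, $P_i$ is non-decreasing and bounded by $q_i$. So the delay in $p_i$ lowers $q_i^{-1}\int_0^{s_i}P_i$ by at most $2h_i$, and taking integer parts loses at most $t/q_i=h_i$. Since $\sum_ih_i=t/8$,
\[
\sum_{i\le J}\frac1{q_i}\int_0^tp_i
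\ge\int_0^t\sum_{i\le j(r)}\min\{1,f_i(\gamma_{j(r)})\}\,dr-\frac{3t}8
\ge\int_0^t\min\{1,F_{j(r)}(\gamma)\}\,dr-\frac{3t}8\ge\frac t2 .
\]
By Lemma \ref{uniform}, the left side of \eqref{above} is at least $t/4-C_2\|\gamma\|$. This contradicts \eqref{choice}.
\end{proof}

\subsection{Proof of Theorems \ref{cdithm}, \ref{phasethm}, \ref{speedthm} and Corollary \ref{excor}}

\begin{proof}[Proof of Theorem \ref{cdithm}]
If \eqref{M} and \eqref{C} hold then $T_n\to0$. Lemma \ref{upper} then shows that $N_t<\infty$ almost surely for each $t>0$.

Suppose that \eqref{C} fails. By Lemmas \ref{Cfails} and \ref{fulllemma}, $\ell<\infty$ and $0<\pi\le L/\ell$ almost surely. Fix $0<t<L/\ell$, then $\eta>0$ with $t\ell<L-4\eta$, and then $n\ge1$ satisfying \eqref{regular}. Let $4\eps(n+1)\le\eta$ and $2^{j_0}\ge2n$.

Since $T^\circ_{2^{j_0}}=\infty$, Lemma \ref{schedule} gives a schedule of duration $t$ ending at $j_0$ that is $\eps$-good for the measures $\mu_i^\circ$. We use it in the original model. As $\chi_{ij}(\infty)=1$, conditions \eqref{gb} and \eqref{gc} still hold, and $\phi_k\le tr_k+\phi_k^\circ$. So \eqref{margin} follows from \eqref{regular} and from \eqref{phibound} applied to $\phi^\circ$.

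Every full event of level at most $n$ during $(0,t]$ is flagged. Hence $B=B^t_n$ unless some partial event of level at most $n$ is flagged, which has probability at most $4\eps n\mc S^n$. We apply Lemma \ref{lower}, let $j_0\to\infty$ and then let $\eps\to0$. This gives
\[
\P[N_t<\infty]\le\E\min\{1,4C_\eta/B_n^t\}.
\]
The proof of Lemma \ref{lower} was conditional on the flagged events of level at most $n$, and these determine $B_n^t$. So it gives, in the same way,
\[
\P[N_t<\infty,\ B_n^t\ge1]\le\E\big[\min\{1,4C_\eta/B_n^t\}\,\1\{B_n^t\ge1\}\big].
\]
By Lemma \ref{fulllemma}(2), almost surely $B_n^t$ either reaches zero or tends to infinity. Letting $n\to\infty$ through the values that satisfy \eqref{regular}, we obtain $\P[N_t<\infty,\ \mc D_t\ne\emptyset]=0$. Since $N_t$ is non-increasing, considering rational $t$ gives $\tau\ge\pi$.

Finally, let every $\nu_k$ be finite. If $\mc D_t=\emptyset$, then for some $n$ we have $H_w(0,t]=\infty$ for all $w\in W_n$. Lemma \ref{meanlemma} bounds $\E[N_w(t)\mid\mc G]$, uniformly in $m$, by the number of events above $w$ during $(0,t]$. This is finite, so $N_t<\infty$. Hence $\tau\le\pi$.
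\end{proof}

\begin{proof}[Proof of Theorem \ref{phasethm}]
By \eqref{ua}, $\Phi_n(\beta)\le2\beta_0\br_n$, so \eqref{C} fails if $\sum\rho_n<\infty$. The supercritical case is covered by Theorem \ref{cdithm}. Assume from now on that \eqref{C} fails. Then $\ell<\infty$, and $\tau=\pi$ because \eqref{M} makes each $\nu_n$ finite. As $r_n\le\rho_n\le|\nu_n|$, the five listed conditions are exclusive and exhaustive. It is therefore enough to show that each is sufficient. All the required properties of $\tau$ follow from Lemma \ref{fulllemma}, since $1/m_n^{t}=\mc S^{R_n/\ell-n}$ when $t=L/\ell$. It remains to consider $\Delta_t$ and $A_t$.

\textbf{Semicritical and critical.} Here $\sum\rho_n=\infty$, so $\E\Delta_t=0$ for $t>0$ by \eqref{ua}. By monotonicity, almost surely $\Delta_t=0$ for all $t>0$. Each $Y_i$ takes part in events at arbitrarily small times, and $\zeta_i>0$. So every particle is affected at once, and $|A_t|=N_t=\infty$ for $0<t<\tau$.

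\textbf{The dust in the subcritical phases.} Let $\sum\rho_n<\infty$ and fix $t$. By Lemma \ref{fulllemma}(2), $\lambda(\mc D_t)=\lim\mc S^{-n}B_n^t$ is almost surely positive on $\{\mc D_t\ne\emptyset\}$. By \eqref{ua}, the partial events above any given $x$ up to time $t$ have finite total strength almost surely. By Fubini's theorem, $\Delta_t>0$ almost surely on $\{\mc D_t\ne\emptyset\}$. Monotonicity extends this to all $t<\tau$ simultaneously.

\textbf{Lower subcritical.} Only finitely many events occur by time $t$, and their number bounds $|A_t|$.

\textbf{Upper subcritical.} Fix $0<s'<s<t$ and $n$, and let $w\in W_n$. Consider the events in complexes $K_v\subseteq K_w$ for which some $i$ has $x_i\in K_v$ and $U_i\le u$. Since $(x_i)$ is dense, these occur at rate $\sum_{k\ge n}\mc S^{k-n}|\nu_k|=\infty$. So some particle that started in $K_w$ is affected by time $s'$.

If no event of level at most $n$ occurs by time $s'$, then we may therefore choose a member of $A_{s'}$ in each complex of level $n$. By Lemma \ref{restlemma}, the number of these that rest until time $t$ is conditionally a sum of independent Bernoulli variables, with mean at least
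\[
\sum_{w\in W_n}e^{-H_w(0,t]}\ge\mc S^n\Delta_t .
\]
This number is a lower bound for $\inf_{r\in[s,t]}|A_r|$. We apply Chebyshev's inequality, let $s'\to0$ and then let $n\to\infty$. It follows that the infimum is almost surely infinite on $\{\Delta_t>0\}$. Taking rational $s$ and $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speedthm}]
The second bound is Lemma \ref{upper} with $\eps=\delta/2$. For the first, let $\eta=L/4$. Choose $n_0\ge1$ with $4C_\eta\mc S^{-n_0}\le\delta/2$, and then $\eps>0$ with
\[
4\eps(n_0+1)\le\eta,\qquad(4n_0\mc S^{n_0}+1+64\eta^{-2})\,\eps\le\delta/2 .
\]
For large $n$, put $t=\eps T_n/433$ and choose $j_0$ with $n/2<2^{j_0}\le n$. Since $T_{2^{j_0}}\ge T_n$, Lemma \ref{schedule} gives an $\eps$-good schedule of duration $t$ ending at $j_0$. By \eqref{phibound}, condition \eqref{margin} holds with $n_0$ in place of $n$, and $B=\mc S^{n_0}$ except with probability at most $4\eps n_0\mc S^{n_0}$. By Lemma \ref{lower}, with probability at least $1-\delta$,
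\[
\log N_t\ge\eta(n/2-n_0)+\log\frac{\eps}{16C_\eta}.
\]
For large $n$ this is at least $Ln/10$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{excor}]
In each case \eqref{M} holds, so we need only evaluate \eqref{C}.

(1) Here $\Phi_n(\beta)=\sum_{k\le n}\beta_kr_k$ is non-decreasing in $n$. Every weight is a non-negative combination of the indicators of the sets $\{0,\dots,k\}$, and each such indicator is an $\ell^1$ limit of weights. This gives the formula for $T_n$. Hence \eqref{C} implies $\ell=\infty$, and Lemma \ref{Cfails} gives the converse.

(2) By \eqref{ua}, $\beta_n\br_n\le\Phi_n(\beta)\le C\beta_n\br_n$. So \eqref{C} implies that $y_n=(1+\br_n)^{-1}$ is summable. Conversely, suppose that $(y_n)$ is summable. It is non-increasing, so $ny_n\to0$, and we can choose $n_p\uparrow\infty$ with $\sum_ny_{\max(n,n_p)}\le2^{-p}$. Then $\beta_n=\sum_py_{\max(n,n_p)}$ is a weight with $\beta_n/y_n\to\infty$, and \eqref{C} holds. This equivalence did not use \eqref{M}.

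(3) Here $\Phi_n(\beta)=\sum_{k=1}^nc_k\min\{\beta_k,k\beta_n\}$. Let $k_p=2^{2^p}$. By monotonicity, the series in the statement converges if and only if $\sum_p1/c_{k_p}<\infty$. For $n=k_{p+1}=k_p^2$,
\[
\Phi_n(\beta)\le c_n\Big(n\beta_n+\sum_{k_p<k\le n}\beta_k\Big)\le3c_n\sum_{k_p<k\le k_{p+1}}\beta_k ,
\]
so \eqref{C} implies that $\sum_p1/c_{k_p}<\infty$. Conversely, if this sum is finite, choose a positive summable $(\alpha_p)$ with $\alpha_pc_{k_p}\to\infty$. Then
\[
\beta_k=\sum_p\alpha_p\big(k_p^{-1}\1\{k\le2k_p\}+k_p^{-2}\1\{k\le2k_p^2\}\big)
\]
is a weight. If $2k_p\le n\le2k_{p+1}$ and $k_p<k\le2k_p$, then $\min\{\beta_k,k\beta_n\}\ge\alpha_p/k_p$. Hence $\Phi_n(\beta)\ge\alpha_pc_{k_p}$, and \eqref{C} holds.
\end{proof}

\section{The case of very small impacts}\label{smallsec}

An event of impact $u$ rarely causes a merger unless its complex holds about $1/u$ blocks. When \eqref{M} fails, $\Phi_n$ can therefore be dominated by events that only move blocks around. We now use this to prove Theorem \ref{sharpthm}.

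\begin{lemma}\label{logdrift}
Suppose that every $\nu_k$ is carried by $(0,1/2]$ and that $\sum_k\mc S^k\int u^2\,d\nu_k<\infty$. Then, for all $m\ge2$,
\[
\P[N_t\le\sqrt m]\le\frac{4t}{\log m}\sum_k\int u\min\{1,mu\}\,\nu_k(du).
\]
\end{lemma}
\begin{proof}
Consider the first $m$ particles. The events at which two of $U_1,\dots,U_m$ are at most $u$ occur at finite total rate, and all mergers take place at these events. Suppose that there are $N$ blocks, of which $d$ lie in $K_w$. At an event of impact $u$ in $K_w$, the number $X$ of participants is Binomial$(d,u)$. If $X\ge2$ then $\log N$ falls by
\[
\log\frac N{N-X+1}\le\frac{X-1}{N-X+1}\le\frac dN\cdot\frac X{d-X+1}.
\]
Moreover,
\[
\E\Big[\frac{X\,\1\{X\ge2\}}{d-X+1}\Big]=\frac u{1-u}\,\P[1\le X\le d-1]\le2u\min\{1,mu\}.
\]
The fractions $d/N$ sum to one over each level. So the expected fall in $\log N$ by time $t$ is at most $2t\sum_k\int u\min\{1,mu\}\,d\nu_k$. Markov's inequality gives the result.
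\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}]
Let $u_k=e^{-k\omega_k}$, and choose positive integers $k_p\uparrow\infty$ with $\omega_{k_p}\ge2^p$. Put $\br_0=0$ and, for $k\ge1$,
\[
\frac1{\br_k}=\frac1{k^2}+\sum_p\frac{\1\{k\le k_p\}}{k_p\,\omega_{k_p}} .
\]
Then $\br_k$ is increasing, $\br_k\le k^2$, $\br_{k_p}\le\log(1/u_{k_p})$ and $\sum_{k\ge1}1/\br_k<\infty$. Let $\rho_k=\br_k-\br_{k-1}$ and $\nu_k=(\rho_k/u_k)\,\delta_{u_k}$. By the proof of Corollary \ref{excor}(2), condition \eqref{C} holds.

The hypotheses of Lemma \ref{logdrift} hold, because $u_k\le e^{-1}$ and $\omega_k\to\infty$. Take $m=\lfloor u_{k_p}^{-1/2}\rfloor$. For large $p$,
\[
\sum_k\rho_k\min\{1,mu_k\}\le\br_{k_p}+\sum_{k>k_p}k^2u_k^{1/2}\le3\log m .
\]
Letting $p\to\infty$ in Lemma \ref{logdrift}, we obtain $\P[N_t<\infty]\le12t$ for every $t>0$. Hence $\tau>0$ almost surely.
\end{proof}

\end{document}
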